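\documentclass[11pt]{article}
\usepackage[left=2.7cm,right=2.7cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
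\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tX}{\widetilde{X}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Robust Filtering with Coloured Observation Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Clark's robustness problem for a jump-diffusion signal observed in additive Gaussian noise which need not be white, and which may also drive the signal. The filter is a locally Lipschitz function of the rough path lift of the observation, together with its iterated integrals against a dual process obtained by inverting the noise covariance. These features can be computed from discrete samples, and on H\"older-bounded sets they converge if and only if all filters converge. For stationary noise in two or more dimensions, we show that the rough path lift alone suffices exactly when the noise is asymptotically white. It therefore fails for fractional noise with any Hurst index $H \in (\frac14,1)$ other than $\frac12$.
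\end{abstract}

\noindent
Keywords: robust stochastic filtering, rough paths, fractional Brownian motion, coloured noise.

\noindent
MSC 2020 classification: 60G35, 60L20, 60G22.

\tableofcontents

\section{Introduction}

A stochastic filter is the conditional law of a hidden signal $X$ given the path of an observed process $Y$. It is determined only outside a null set of paths, whereas real data are sampled at finitely many times and never follow the assumed model exactly. Clark \cite{Clark} therefore asked for a \emph{robust} version: a continuous function of the data, or of explicit features of the data, which agrees almost surely with the conditional law. The right features are also what a numerical or learning method must be given if it is to be accurate path by path.

For white observation noise the answer is well understood. The path $Y$ itself is enough if the noise is independent of the signal \cite{Clark,ClarkCrisan}, if the observation is scalar \cite{Davis}, or under a commutativity condition \cite{ElliottKohlmann}. In general it is not, and Crisan, Diehl, Friz and Oberhauser \cite{CDFO} showed that the filter is instead continuous in the rough path lift $\bY$ of $Y$, in the sense of Lyons \cite{Lyons98}; see also \cite{DOR,BFLZ}. Allan, Pieper and Teichmann \cite{APT} extended this to correlated jump-diffusions, using the rough stochastic differential equations (rough SDEs) of \cite{FHL,AP}; see also \cite{SGH}. To study misspecified noise, they also evaluate their map along other random rough paths, such as fractional Brownian motion. The output is then no longer the conditional law. This leaves open whether the true filter is robust when the noise is not white, and whether the rough path lift is still the right feature.

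In this paper we answer both questions for the model
\begin{equation}\label{eq:model}
\begin{split}
\d X_t &= b(X_t) \dd t + \sigma(X_t) \dd B_t + \int \gamma(X_{t-},u) \, \tN(\d t,\d u) + f(X_t) \dd \bW_t,\\
\d Y_t &= h(X_t) \dd t + \d W_t, \qquad Y_0 = 0.
\end{split}
\end{equation}
Here $B$ is a Brownian motion, $\tN$ is a compensated Poisson measure, and $W$ is a $d$-dimensional Gaussian process with rough path lift $\bW$. Besides the existence of this lift, we need only a lower bound on the covariance of $W$. No stationarity or Volterra representation is required.

Filtering with fractional and general Gaussian noise has a long history; see \cite{KLR,MM} for Bayes formulae and filtering equations. The closest robustness result is due to Cass, Crisan and Iannucci \cite{CCI}. As in \cite{CD}, the drift of their observation passes through the same Volterra kernel as the noise, so that whitening the data restores a likelihood of the classical form. In \eqref{eq:model} the noise is added directly to the measured quantity $h(X)$, and the likelihood is a nonlocal functional of the signal. We know of no earlier robust representation for this model with correlated, non-white noise.

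Our main tool is the \emph{dual process} $\hY$, obtained by applying the inverse covariance of the noise to $Y$. For white noise $\hY = Y$. For fractional noise of index $H$, the paths $Y$ and $\hY$ have H\"older regularities just below $H$ and $1-H$. The integral
\begin{equation}\label{eq:dualarea}
\int_s^t (Y_r - Y_s) \otimes \d \hY_r
\end{equation}
thus lies just outside Young's theory for \emph{every} $H$. We call it the \emph{dual area}, and write $\bZ$ for the collection of $\bY$, $\hY$ and the dual area (with higher order analogues for very inhomogeneous noise). We prove the following.

First, the filter is a locally Lipschitz function of $\bZ$ (Theorems~\ref{thm:robust} and~\ref{thm:consistency}), and it can be approximated from samples of $Y$ by solving one linear system to obtain the features (Corollary~\ref{cor:discrete}).

Second, this identifies the topology of the problem exactly. A H\"older-bounded sequence of enhanced observations converges if and only if the filters of all models \eqref{eq:model} converge along it (Theorem~\ref{thm:minimal}).

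Third, we determine when the theorem of \cite{CDFO} survives. For $d \geq 2$ and stationary noise with a regular spectral density $S$, all filters are continuous in $\bY$ alone if and only if $S(\xi) = S_\infty + O(|\xi|^{-\delta})$ for some $S_\infty, \delta > 0$ (Theorem~\ref{thm:dichotomy}). Otherwise the failure is complete. There is a model with a two-valued hidden state whose posterior probability comes arbitrarily close to both $0$ and $1$ on every open set of rough paths of positive probability. This includes fractional noise with $H > \frac12$, for which the signal equation needs no rough paths at all. The mechanism is simple. A small circle of radius $A$ and frequency $\lambda$ creates L\'evy area at rate $A^2 \lambda$, and dual area at rate $A^2\lambda/S(\lambda)$. Two counter-rotating circles can cancel the first without cancelling the second.

Several of our tools are borrowed. The flow transformation comes from \cite{Davis,CDFO}, and our definition of the log-likelihood is a form of Clark's integration by parts. Dual Gaussian fields are classical \cite{Rozanov}, and our Girsanov argument is an elementary variant of the adapted calculus of \"Ust\"unel and Zakai \cite{UZ}. The use of small fast loops to disprove continuity is familiar from the study of L\'evy's area; see \cite{Lyons91,FV}. We take $f$ and $h$ to be smooth, and do not treat observed jumps which act on the signal.

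The paper is organised as follows. Section~\ref{sec:prelim} collects the facts on rough SDEs that we need. In Section~\ref{sec:dual} we integrate against the dual process and construct the enhancement. Section~\ref{sec:filter} contains the robust representation, and Section~\ref{sec:stationary} the dichotomy for stationary noise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}

We fix $T > 0$ and write $\delta A_{s,t} = A_t - A_s$. A \emph{control} is a continuous superadditive function $\omega(s,t) \geq 0$ on $\{0 \leq s \leq t \leq T\}$. We write $\cP_j$ for the partition of $[0,T]$ into \emph{dyadic cells} $[u,v)$ of length $\Delta_j = 2^{-j}T$, and $\lfloor t \rfloor_j$ for the left endpoint of the cell containing $t$. For a process $g$ we set $g^j_t = g_{\lfloor t \rfloor_j}$.

Functions on $[0,T]$ are extended by zero when we take Fourier transforms. For $|r| < \frac12$ we put $|g|_r^2 = \int_\R |\xi|^{2r} |\hat g(\xi)|^2 \dd \xi$, and $\sH^r$ denotes the usual $L^2$-Sobolev space. We write $C^k_b$ for the functions which are bounded together with their first $k$ derivatives, and $\lesssim$ for inequality up to a constant.

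\subsection{Rough flows}

Let $\alpha \in (0,1)$. By a \emph{rough path} we mean a continuous weakly geometric rough path $\by$ over $\R^d$ of finite $\frac1\alpha$-variation. Its components $\by^w_{s,t}$ are indexed by the words $w$ of length $|w| \leq \frac1\alpha$, with $\by^\emptyset = 1$. For $\alpha > \frac12$ it is simply a path. It is \emph{dominated} by $\omega$ if $|\by^w_{s,t}| \leq \omega(s,t)^{|w|\alpha}$ for all $w$. The $\alpha$-H\"older norm and metric are defined by the quantities $\sup_{s<t}|\by^w_{s,t}|/|t-s|^{|w|\alpha}$, $w \neq \emptyset$.

We write $T_k \by$ for the translation of $\by$ by a Lipschitz path $k$. It is jointly continuous in variation topologies, with $k$ measured in $1$-variation. It is also jointly continuous, uniformly on bounded sets, in the H\"older topology, with $k$ measured in the Lipschitz norm \cite[Ch.~9]{FV}.

Given vector fields $f_1,\ldots,f_d$, let $\varphi_t$ be the flow of $\d x = f(x) \dd \by$, let $\psi_t = \varphi_t^{-1}$, and let $\cV_w = (f_{w_1}\cdot\nabla)\cdots(f_{w_l}\cdot\nabla)$. The next lemma is the local Lipschitz continuity of the It\^o--Lyons map, applied to the flow and its derivatives; see \cite[Ch.~10--11]{FV} and \cite{Gub}.

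\begin{lemma}\label{lem:flow}
Let $f, h \in C^\infty_b$, $k \in \mathbb{N}$ and $0 \leq l \leq \frac1\alpha$. Let $\by$ be dominated by $\omega$, where $\omega(0,T) \leq R$. Then $t \mapsto \varphi_t - \mathrm{id}$ and $t \mapsto \psi_t - \mathrm{id}$ are continuous and bounded in $C^k_b$, and
\begin{equation}\label{eq:euler}
\Big\| h \circ \varphi_t - \sum_{|w| \leq l} (\cV_w h) \circ \varphi_s \ \by^w_{s,t} \Big\|_{C^k_b} \lesssim \omega(s,t)^{(l+1)\alpha}.
\end{equation}
Suppose that $\tilde\by$ is also dominated by $\omega$, and that $|\by^w - \tilde\by^w| \leq \epsilon \omega^{|w|\alpha}$ for all $w$. Then replacing $\by$ by $\tilde\by$ changes $\varphi_t$ and $\psi_t$ by $O(\epsilon)$, and the remainder in \eqref{eq:euler} by $O(\epsilon \omega(s,t)^{(l+1)\alpha})$, in $C^k_b$. All constants depend only on $f,h,k,\alpha$ and $R$.
\end{lemma}

\subsection{Rough SDEs with random measures}

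Let $(\cG_t)$ be a filtration satisfying the usual conditions, with a Brownian motion $B$, a Poisson measure $N$ with compensator $\nu(\d u)\dd t$, and a $\cG_0$-measurable initial value $X_0$.

\begin{assumption}\label{ass:coeff}
We have $f, h \in C^\infty_b$. The maps $b$ and $\sigma$ are bounded and Lipschitz, as is the map $x \mapsto \gamma(x,\cdot)$ with values in $L^2(\nu)$.
\end{assumption}

For an adapted rough path $\by$, we consider the equation
\begin{equation}\label{eq:rsde}
\d X_t = b(X_t) \dd t + \sigma(X_t) \dd B_t + \int \gamma(X_{t-},u) \, \tN(\d t,\d u) + f(X_t) \dd \by_t.
\end{equation}
In this subsection $b$ may also be a progressive random field, uniformly bounded and uniformly Lipschitz in $x$. Let $\cL^b$ be the generator of the equation with $f = 0$. For an adapted family of smooth functions $\Phi = (\Phi_t)$, set
\begin{equation*}
\begin{split}
\cD^b_t(\Phi,X) &= \int_0^t \cL^b \Phi_s(X_s) \dd s + \int_0^t (\D\Phi_s\, \sigma)(X_s) \dd B_s\\
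&\quad + \int_0^t\!\!\int \big(\Phi_s(X_{s-} + \gamma(X_{s-},u)) - \Phi_s(X_{s-})\big) \tN(\d s,\d u).
\end{split}
\end{equation*}
This expression is linear in $\Phi$. By Taylor's formula, its three coefficients are bounded and Lipschitz in $x$ (the last with values in $L^2(\nu)$), with constants $\lesssim \|\D\Phi_s\|_{C^2_b}$.

Following \cite{CDFO}, we call a c\`adl\`ag adapted process $X$ a \emph{solution} of \eqref{eq:rsde} if
\begin{equation}\label{eq:U}
U_t := \psi_t(X_t) = X_0 + \cD^b_t(\psi,X).
\end{equation}
By It\^o's formula this is the usual notion when $\by$ is smooth. Also by It\^o's formula, for $\cG_0$-measurable $\Phi \in C^3_b$,
\begin{equation}\label{eq:chain}
\Phi(U_t) - \Phi(U_s) = \cD^b_t(\Phi \circ \psi,X) - \cD^b_s(\Phi \circ \psi,X).
\end{equation}

\begin{lemma}\label{lem:rsde}
Under Assumption~\ref{ass:coeff}, the following hold.
\begin{itemize}
\item[(i)] Equation \eqref{eq:rsde} has a unique solution $X$.
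\item[(ii)] If $c$ is a bounded progressive process, then $X$ also solves \eqref{eq:rsde} with driver $T_{\int c}\, \by$ and drift $b - fc$.
\item[(iii)] Let $|b| \leq R$, and let $\tau$ be the first time at which the $\alpha$-H\"older norm of $\by$ exceeds $R$. Then $g_t = h(X_{t \wedge \tau})$ satisfies $\E|\delta g_{u,v}|^2 \lesssim |v-u|^{2\alpha \wedge 1}$, with a constant which depends on $b$ and $\by$ only through $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Substituting $X_t = \varphi_t(U_t)$ turns \eqref{eq:U} into an It\^o equation for $U$. Up to stopping times which exhaust $[0,T]$, its coefficients are bounded and Lipschitz, by Lemma~\ref{lem:flow}. This gives (i). It also gives $\E|\delta U_{u\wedge\tau,v\wedge\tau}|^2 \lesssim v-u$, and then (iii) follows from \eqref{eq:euler} with $l=0$.

For (ii), let $\vartheta_t$ be the flow of the ODE with vector field $(\D\psi_t\, f c_t) \circ \varphi_t$. The flow driven by $T_{\int c}\,\by$ is $\varphi_t \circ \vartheta_t$. Indeed, this follows by differentiation for smooth $\by$, and by approximation in general. Its inverse is $\psi'_t = \vartheta_t^{-1} \circ \psi_t$. The field $\vartheta_t^{-1}$ is adapted and absolutely continuous in $t$, with $(\partial_t \vartheta_t^{-1})(U_t) = -(\D\psi'_t\, f c_t)(X_t)$. It\^o's formula thus gives $\psi'_t(X_t) = X_0 + \cD_t^{b-fc}(\psi',X)$.
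\end{proof}

\section{Integration against the dual of a Gaussian process}\label{sec:dual}

\subsection{The dual process}

\begin{assumption}\label{ass:noise}
The process $W$ is continuous, centred and Gaussian, with values in $\R^d$ and $W_0 = 0$. There are $\alpha, H \in (0,1)$ with $H < \alpha + \frac12$ such that:
\begin{itemize}
\item[(i)] the lifts $\bW^{(j)}$ of the piecewise linear interpolations of $W$ along $\cP_j$ converge to a rough path $\bW$ in the $\alpha$-H\"older metric, in $L^q$ for every $q < \infty$;
\item[(ii)] $\E[(\int_0^T \eta \cdot \d W)^2] \gtrsim |\eta|^2_{\frac12 - H}$ for all step functions $\eta \colon [0,T] \to \R^d$.
\end{itemize}
\end{assumption}

\begin{example}
Fractional Brownian motion of index $H$ satisfies (ii), since the two sides are proportional. It satisfies (i) for every $\alpha < H$, provided that $H > \frac14$ or $d = 1$; see \cite{CQ} and \cite[Ch.~15]{FV}. Independent fractional components with different indices are allowed if $H_{\min} > \frac14$ and $H_{\max} - H_{\min} < \frac12$. A large class of stationary noises is given in Section~\ref{sec:stationary}.
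\end{example}

Let $g$ be deterministic with $|g|_{H-\frac12} < \infty$. By (ii), $\int \eta\cdot\d W \mapsto \int \eta \cdot g \dd t$ is a bounded functional on the Gaussian space of $W$. Hence this space contains a unique variable $\cI(g)$ with
\[
\E[\cI(g) W_t] = \int_0^t g_s \dd s, \qquad t \in [0,T].
\]
We set $\langle g,g'\rangle_W = \E[\cI(g)\cI(g')]$, so that $\|g\|_W$ is the Cameron--Martin norm of $\int_0^\cdot g$. For random $g$, this norm is evaluated path by path. The \emph{dual process} is
\[
\hW^i_t = \cI(\1_{[0,t]}e_i).
\]
It depends on the whole path of $W$ on $[0,T]$, so it is not adapted. What replaces adaptedness is that $\delta \hW_{u,v}$ is uncorrelated with $W_t$ for $t \leq u$.

We write $\cI^V$ for the same functional evaluated at another process $V$. Suppose that $g$ is random with $|g|_{H-\frac12}<\infty$, and that the law of $V = W + \int g$ is absolutely continuous with respect to that of $W$. Then, for deterministic $g'$,
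\begin{equation}\label{eq:shift}
\cI^V(g') = \cI^W(g') + \langle g', g\rangle_W.
\end{equation}
This follows by approximating $\cI(g')$ by Wiener integrals of step functions.

Let $\beta = \alpha \wedge \frac12$, so that $\beta > H - \frac12$. Condition (ii) and the Gagliardo formula give
\begin{equation}\label{eq:gagliardo}
\|g\|_W^2 \lesssim |g|^2_{H-\frac12} \lesssim \|g\|_{L^2}^2 + \1_{\{H > \frac12\}} \int_0^T y^{-2H} \int_\R |g_{t+y} - g_t|^2 \dd t \dd y.
\end{equation}

\begin{lemma}\label{lem:sobolev}
Let $r$ be a measurable process with $\E|r_t|^2 \leq \Delta_j^{2\beta}$ for all $t$, and with $\E|\delta r_{u,v}|^2 \leq |v-u|^{2\beta}$ whenever $u$ and $v$ lie in the same cell of $\cP_j$. Then
\[
\E|r|^2_{H-\frac12} \lesssim \Delta_j^{2\beta - (2H-1)^+}.
\]
\end{lemma}

\begin{proof}
For $y \geq \Delta_j$, the inner integral in \eqref{eq:gagliardo} has mean $O(\Delta_j^{2\beta})$. For $y < \Delta_j$, the times $t$ for which $[t,t+y]$ meets a grid point have measure $O(y/\Delta_j)$. The mean is then $O(y^{2\beta} + y\Delta_j^{2\beta-1}) = O(y^{2\beta})$. Now integrate in $y$.
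\end{proof}

If $\E|g_t|^2 \lesssim 1$ and $\E|\delta g_{u,v}|^2 \lesssim |v-u|^{2\beta}$, we may apply the lemma to $g$ (with $j=0$) and to $g - g^j$. This gives
\begin{equation}\label{eq:steps}
\sup_j \E\|g^j\|_W^2 \lesssim 1, \qquad \E\|g - g^j\|_W^2 \to 0.
\end{equation}
By scaling, if $g$ is supported on a dyadic cell of length $\ell \geq \Delta_j$, with $\alpha$-H\"older constant $[g]_\alpha$ there, then
\begin{equation}\label{eq:scaling}
\|g\|_W + \|g^j\|_W \lesssim \ell^{1-H}\big(\|g\|_\infty + \ell^\alpha [g]_\alpha\big).
\end{equation}

\subsection{A Girsanov formula}

Let $\zeta$ be a random element independent of $W$, and let $\cF_t$ be the completion of $\sigma(\zeta, W_s : s \leq t)$. For an adapted step process $g = \sum_k \xi_k \1_{[t_k,t_{k+1})}$, we set $\cI(g) = \sum_k \xi_k \cdot \delta\hW_{t_k,t_{k+1}}$.

\begin{lemma}\label{lem:girsanov}
For such $g$, the variable $L = \exp(-\cI(g) - \frac12\|g\|_W^2)$ has mean one. Under $L \cdot \P$, the pair $(\zeta, W + \int g)$ has the law which $(\zeta,W)$ has under $\P$.
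\end{lemma}

\begin{proof}
First let $g = \xi\1_{[u,v)}$. The process $W' = W - \E[W \,|\, \delta\hW_{u,v}]$ is independent of $\delta\hW_{u,v}$, and equals $W$ on $[0,u]$. Thus $\xi$ is a function of $(\zeta,W')$. Adding $\int g$ to $W$ leaves $W'$ unchanged, and shifts $\delta\hW_{u,v}$ by $\Sigma\xi$, where $\Sigma$ is its covariance matrix. Since $\|g\|_W^2 = \xi\cdot\Sigma\xi$, the claim is the shift formula for a Gaussian vector, conditionally on $(\zeta,W')$.

In general, let $g_k = \xi_k\1_{[t_k,t_{k+1})}$, and add the paths $\int g_k$ one at a time, starting from the last. The shifts with $l > k$ do not alter $\xi_k$. By the first case and \eqref{eq:shift}, the $k$-th shift contributes the density
\[
\exp\Big(-\cI(g_k) - \sum_{l>k}\langle g_k,g_l\rangle_W - \tfrac12\|g_k\|_W^2\Big).
\]
The product of these densities is $L$.
\end{proof}

Applying the lemma to multiples of $g$, Chernoff's bound gives
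\begin{equation}\label{eq:tail}
\P(|\cI(g)| > K) \leq 2 e^{-K^2/(2R^2)} + \P(\|g\|_W > R), \qquad K,R>0.
\end{equation}
We call an adapted right-continuous process $g$ \emph{admissible} if $\|g - g^j\|_W \to 0$ in probability. For such $g$, \eqref{eq:tail} shows that the left-point Riemann sums
\[
\cI(g^j) = \sum_{[u,v) \in \cP_j} g_u \cdot \delta\hW_{u,v}
\]
converge in probability. We call the limit $\cI(g)$. It again satisfies \eqref{eq:tail}. Normalising $g$ and taking $R = K^{3/4}$, we obtain
\begin{equation}\label{eq:moments}
\|\cI(g)\|_{L^q} \lesssim \big\| \|g\|_W \big\|_{L^{2q}}, \qquad 1 \leq q < \infty.
\end{equation}

\subsection{The enhanced noise}

Let $n = \lfloor H/\alpha \rfloor$, and fix $\ha \in (0,1-H)$ such that $(n+1)\alpha + \ha > 1$. For fractional Brownian motion and $\alpha$ close to $H$, we have $n = 1$.

\begin{definition}
An \emph{enhanced path} is a pair $z = (\by,a)$, where $\by$ is a rough path and $a = (a^w_{s,t})_{0 \leq |w| \leq n}$ is a family of $\R^d$-valued functions such that
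\begin{equation}\label{eq:chen}
a^w_{s,t} = a^w_{s,u} + \sum_{w = w'w''} \by^{w'}_{s,u}\, a^{w''}_{u,t}, \qquad s \leq u \leq t.
\end{equation}
We require that $z$ is dominated by some control $\omega$, meaning that $\by$ is, and that $|a^w_{s,t}| \leq \omega(s,t)^{|w|\alpha+\ha}$. We write $\cZ$ for the set of enhanced paths. Its metric is the sum of the $\frac{1}{|w|\alpha}$-variation distances between the $\by^w$ and the $\frac{1}{|w|\alpha+\ha}$-variation distances between the $a^w$.
\end{definition}

For dyadic times $s<t$ we define
\begin{equation}\label{eq:A}
(\A^w_{s,t})^i = \cI\big(\bW^w_{s,\cdot}\1_{[s,t)}e_i\big).
\end{equation}
The integrand is admissible by Lemma~\ref{lem:sobolev}, applied path by path. Thus $\A^\emptyset = \delta\hW$, and the words of length one give the dual area \eqref{eq:dualarea}.

There is also a discrete version. Let $\delta W$ be the vector of increments of $W$ along $\cP_j$, and let $\Sigma_j$ be its covariance matrix, which is invertible by Assumption~\ref{ass:noise}(ii). Let $\hW^{(j)}$ be the piecewise linear path whose vector of increments is $\Delta_j \Sigma_j^{-1}\delta W$, and set
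\begin{equation}\label{eq:Aj}
\A^{(j),w}_{s,t} = \int_s^t \bW^{(j),w}_{s,\lfloor r \rfloor_j} \dd \hW^{(j)}_r.
\end{equation}
Here $\bW^{(j)}_{s,u} = (\bW^{(j)}_{u,s})^{-1}$ when $u<s$, so that \eqref{eq:chen} holds.

\begin{proposition}\label{prop:lift}
The family \eqref{eq:A} extends continuously to a random element $\bZ(W) = (\bW,\A)$ of $\cZ$. Moreover, $\bZ^{(j)}(W) = (\bW^{(j)},\A^{(j)})$ converges to $\bZ(W)$ in probability.
\end{proposition}

\begin{proof}
Relation \eqref{eq:chen} holds at dyadic times, since it holds for the Riemann sums. By \eqref{eq:scaling} and \eqref{eq:moments}, on every dyadic cell and for every $q$,
\begin{equation}\label{eq:cell}
\|\A^w_{u,v}\|_{L^q} \lesssim |v-u|^{|w|\alpha + 1 - H}.
\end{equation}
Since $\ha < 1-H$, a union bound shows that $M = \sup |\A^w_{u,v}|/|v-u|^{|w|\alpha+\ha}$ has all moments, where the supremum is over all cells and words. Any interval $[s,t)$ with dyadic endpoints is a disjoint union of cells, at most two of each length. By \eqref{eq:chen},
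\begin{equation}\label{eq:chaining}
\A^w_{s,t} = \sum_{[u,v)}\ \sum_{w=w'w''} \bW^{w'}_{s,u}\, \A^{w''}_{u,v}.
\end{equation}
Summing a geometric series gives $|\A^w_{s,t}| \leq C(\bW) M |t-s|^{|w|\alpha+\ha}$. This proves the first claim.

Let $\mathcal{S}_j$ be generated by the samples of $W$ along $\cP_j$. The increments of $\hW$ and $W$ along $\cP_j$ have cross-covariance $\Delta_j \mathrm{Id}$, so $\hW^{(j)}_t = \E[\hW_t \,|\, \mathcal{S}_j]$ at grid points. For a cell $[u,v)$ of length at least $\Delta_j$, it follows that
\[
(\A^{(j),w}_{u,v})^i = \E\big[\cI\big(\bW^{(j),w}_{u,\lfloor\cdot\rfloor_j}\1_{[u,v)}e_i\big) \,\big|\, \mathcal{S}_j\big].
\]
By \eqref{eq:scaling} and \eqref{eq:moments}, these variables satisfy \eqref{eq:cell} uniformly in $j$. By the same estimates and Assumption~\ref{ass:noise}(i), the inner integral converges in every $L^q$ to $(\A^w_{u,v})^i$. By martingale convergence, so does its conditional expectation.

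On a cell of length $\ell < \Delta_j$, formula \eqref{eq:Aj} gives the bound $\Delta_j^{|w|\alpha+1-H}\ell/\Delta_j$. Since $|w|\alpha \leq H$, this again implies \eqref{eq:cell}. By dominated convergence in the union bound, the analogue of $M$ for $\A^{(j)} - \A$ tends to zero in probability. Now \eqref{eq:chaining} gives convergence in H\"older norms, and hence in $\cZ$.
\end{proof}

\section{Robust stochastic filtering with coloured noise}\label{sec:filter}

Throughout this section Assumptions~\ref{ass:coeff} and~\ref{ass:noise} hold, and $X_0$, $B$, $N$ and $W$ are independent. We let $(\cG_t)$ be the augmented filtration which they generate, set $\zeta = (X_0,B,N)$, and let $(X,Y)$ be given by \eqref{eq:model}. The coefficients may also depend on $t$ and $Y$, since these can be included among the components of $X$. We wish to compute
\[
\pi(F) = \E\big[F(X) \,\big|\, Y_t,\ t \leq T\big]
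\]
for bounded measurable functions $F$ of the c\`adl\`ag path $X$. This covers both filtering at time $T$ and smoothing. We call $F$ Lipschitz if it is so for the uniform norm.

\subsection{Preliminaries on stochastic filtering}

Let $c$ be a bounded process. The interpolations of $\int c$ converge in $1$-variation. Hence the lifts of the interpolations of $W + \int c$ converge in probability to $T_{\int c}\bW$, in variation topology. In particular, this defines the lift $\bY$ of $Y$, and $\bY = T_{\int h(X)}\bW$. We write $\tilde b = b - fh$.

\begin{proposition}\label{prop:bayes}
There is a probability measure $\Q$, equivalent to $\P$, under which $(\zeta,Y)$ has the $\P$-law of $(\zeta,W)$. Under $\Q$, the signal is the solution of \eqref{eq:rsde} with driver $\bY$ and drift $\tilde b$, in the filtration generated by $X_0,B,N$ and $Y$. Moreover,
\begin{equation}\label{eq:density}
\frac{\d\P}{\d\Q} = \exp\Big(\cI^Y(h(X)) - \tfrac12\|h(X)\|_W^2\Big).
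\end{equation}
\end{proposition}

\begin{proof}
Let $g = h(X)$. Since $X$ has no fixed times of discontinuity, $g$ is $(\cF_t)$-adapted. It is admissible by Lemma~\ref{lem:rsde}(iii) and \eqref{eq:steps}. Set
\[
L_j = \exp\big(-\cI^W(g^j) - \tfrac12\|g^j\|_W^2\big), \qquad \Q_j = L_j\cdot\P, \qquad Y^j = W + \textstyle\int g^j.
\]
Then $L_j$ converges in probability to $L = \exp(-\cI^W(g) - \frac12\|g\|_W^2) > 0$. We claim that $(L_j)$ is uniformly integrable.

By Lemma~\ref{lem:girsanov}, under $\Q_j$ the pair $(\zeta,Y^j)$ has the $\P$-law of $(\zeta,W)$. The process $W$ can be recovered from $Y^j$ and the hidden noise, cell by cell. Thus $X_0,B,N$ and $Y^j$ generate $(\cG_t)$, and $B$ and $N$ remain a $(\cG_t)$-Brownian motion and Poisson measure under $\Q_j$.

By Lemma~\ref{lem:rsde}(ii), $X$ solves \eqref{eq:rsde} with driver $\bY^j$ and drift $b - fg^j$. The $\Q_j$-law of this driver does not depend on $j$, and the drifts are uniformly bounded. By Lemma~\ref{lem:rsde}(iii) and \eqref{eq:steps}, the $\Q_j$-laws of $\|g^j\|_W$ are therefore tight. By \eqref{eq:shift},
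\[
\log L_j = -\cI^{Y^j}(g^j) + \tfrac12\|g^j\|_W^2.
\]
Applying \eqref{eq:tail} to $Y^j$ under $\Q_j$, we see that $\E[L_j\1_{\{L_j>K\}}] = \Q_j(L_j > K)$ tends to zero as $K \to \infty$, uniformly in $j$. This proves the claim.

Hence $\Q = L\cdot\P$ is a probability measure, and $\Q_j \to \Q$ in total variation. Since $Y^j \to Y$ uniformly, $(\zeta,Y)$ has the stated law. Also, $B$ and $N$ remain a $(\cG_t)$-Brownian motion and Poisson measure under $\Q$. By Lemma~\ref{lem:rsde}(ii), $X$ solves \eqref{eq:rsde} with driver $\bY$ and drift $\tilde b$. By uniqueness, it coincides with the solution constructed in the filtration of $X_0,B,N$ and $Y$. Finally, \eqref{eq:shift} gives $\cI^Y(g^j) = \cI^W(g^j) + \langle g^j,g\rangle_W$, and letting $j \to \infty$ yields \eqref{eq:density}.
\end{proof}

Since $Y$ has the law of $W$ under $\Q$, Proposition~\ref{prop:lift} defines the \emph{enhanced observation} $\bZ = \bZ(Y) = (\bY,\A)$. It is a function of $Y$ and of the noise covariance, and does not involve the coefficients of the model.

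\subsection{Reformulation as a rough SDE}

We now give a meaning to \eqref{eq:density} for a deterministic $z = (\by,a) \in \cZ$. Let $X^z$ solve \eqref{eq:rsde} with driver $\by$ and drift $\tilde b$, and let $U^z_t = \psi_t(X^z_t)$. Set
\[
G^w_t = (\cV_w h)\circ\varphi_t, \qquad \Xi_{s,t} = \sum_{|w|\leq n} G^w_s \cdot a^w_{s,t}.
\]
By \eqref{eq:chen},
\[
\Xi_{s,t} - \Xi_{s,u} - \Xi_{u,t} = \sum_{|w| \leq n}\Big(\sum_{|v| \leq n-|w|} G^{vw}_s\, \by^v_{s,u} - G^w_u\Big)\cdot a^w_{u,t}.
\]
By \eqref{eq:euler}, this is $O(\omega(s,t)^{(n+1)\alpha+\ha})$ in $C^3_b$, and the exponent exceeds one. The sewing lemma therefore gives a continuous path $K\colon[0,T]\to C^3_b$ with $K_0 = 0$ and
\begin{equation}\label{eq:K}
\|\delta K_{s,t} - \Xi_{s,t}\|_{C^3_b} \lesssim \omega(s,t)^{(n+1)\alpha+\ha}.
\end{equation}
Thus $K_t(x)$ is the integral of $h(\varphi_s(x))$ against the dual path, with the hidden noise switched off. We restore the hidden noise by integration by parts, setting
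\begin{equation}\label{eq:I}
I^z = K_T(U^z_T) - \cD^{\tilde b}_T(K\circ\psi, X^z).
\end{equation}
Finally, we define
\[
\Gamma^F(z) = \E\Big[F(X^z)\exp\Big(I^z - \tfrac12\|h(X^z)\|_W^2\Big)\Big], \qquad \Theta^F(z) = \frac{\Gamma^F(z)}{\Gamma^1(z)}.
\]

\subsection{Robustness}

\begin{theorem}\label{thm:robust}
For every bounded measurable $F$, the function $\Theta^F$ is well-defined on $\cZ$. If $F$ is also Lipschitz, then $\Theta^F$ is Lipschitz continuous on bounded subsets of $\cZ$.
\end{theorem}

\begin{proof}
Let $z$ and $\tilde z$ lie in a fixed bounded set, at distance $\epsilon>0$. There is a control $\omega$ with $\omega(0,T)\lesssim1$ which dominates the components of $z$, of $\tilde z$ and of $\epsilon^{-1}(z-\tilde z)$. We drop the superscripts, and use a tilde for the objects built from $\tilde z$.

By Lemma~\ref{lem:flow} and the linearity of the sewing map, the fields $\varphi-\mathrm{id}$, $\psi-\mathrm{id}$, $K$ and $K\circ\psi$ are bounded in $C^3_b$, and differ from their counterparts by $O(\epsilon)$. The It\^o equations for $U$ and $\tU$ thus have bounded Lipschitz coefficients which differ by $O(\epsilon)$. Doob's inequality and Gr\"onwall's lemma give
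\begin{equation}\label{eq:L2}
\E\Big[\sup_t|U_t-\tU_t|^2 + \sup_t|X_t-\tX_t|^2 + |I-\widetilde I|^2\Big] \lesssim \epsilon^2,
\end{equation}
as well as $\E|\delta(U-\tU)_{u,v}|^2\lesssim\epsilon^2(v-u)$ and $\E[|\delta\tU_{u,v}|^2\,|\,\cG_u]\lesssim v-u$. By \eqref{eq:I}, $I$ is the sum of a bounded variable and the final value of a martingale with bounded jumps and bounded predictable bracket. Hence $\E[e^{2|I|}]\lesssim1$, and likewise for $\widetilde I$.

Next let $D_t = h(X_t)-h(\tX_t) = G^\emptyset_t(U_t)-\widetilde G^\emptyset_t(\tU_t)$. Varying first the space argument and then the time argument, and using Lemma~\ref{lem:flow} with $l=0$, we find
\[
|\delta D_{u,v}| \lesssim |\delta(U-\tU)_{u,v}| + \big(\epsilon+|U_u-\tU_u|\big)\big(|\delta\tU_{u,v}|+\omega(u,v)^\alpha\big).
\]
Thus $\E|\delta D_{u,v}|^2\lesssim\epsilon^2(v-u+\omega(u,v)^{2\alpha})$. Superadditivity gives $\int_0^{T-y}\omega(t,t+y)\dd t\leq y\,\omega(0,T)$. By Jensen's inequality, and since $\E|D_t|^2\lesssim\epsilon^2$, we obtain
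\[
\int_\R\E|D_{t+y}-D_t|^2\dd t\lesssim\epsilon^2y^{2\beta}, \qquad 0<y\leq T.
\]
As $\beta>H-\frac12$, \eqref{eq:gagliardo} yields $\E\|D\|_W^2\lesssim\epsilon^2$. The same argument gives $\E\|h(X)\|_W^2\lesssim1$.

The function $x\mapsto e^{-x^2/2}$ is bounded and Lipschitz, and $|e^I-e^{\widetilde I}|\leq(e^I+e^{\widetilde I})|I-\widetilde I|$. The Cauchy--Schwarz inequality now gives $|\Gamma^F(z)|\lesssim1$ and, for Lipschitz $F$, $|\Gamma^F(z)-\Gamma^F(\tilde z)|\lesssim\epsilon$. Finally, by Jensen's inequality,
\[
\Gamma^1(z)\geq\exp\big(-\E|I|-\tfrac12\E\|h(X)\|_W^2\big)\gtrsim1. \qedhere
\]
\end{proof}

The next result shows that the filters depend on every component of $z$.

\begin{theorem}\label{thm:minimal}
Let $z,z^1,z^2,\ldots\in\cZ$ be dominated by a common control. The following are equivalent.
\begin{itemize}
\item[(i)] Every component of $z^j$ converges uniformly to that of $z$.
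\item[(ii)] $\Theta^F(z^j)\to\Theta^F(z)$ for every model satisfying Assumption~\ref{ass:coeff} and every bounded Lipschitz function $F$ of $X_T$.
\end{itemize}
\end{theorem}

\begin{proof}
If (i) holds then, by interpolation, $z^j\to z$ in the metric with slightly smaller exponents $\alpha$ and $\ha$. The proof of Theorem~\ref{thm:robust} applies to these exponents, and gives (ii).

Conversely, fix words $v,w$ with $|v|\leq\frac1\alpha$ and $|w|\leq n$, an index $i$, and a smooth $\chi$ with $\chi(T)=0$. Consider a signal $(\theta,\tau,\xi,\varsigma)$ with $\sigma=\gamma=0$. The component $\theta$ is constant and uniform on $\{-1,1\}$. The component $\xi$ lies in the truncated tensor algebra and starts at $1$, while $\tau$ and $\varsigma$ start at $0$. We let $f_l$ act only on $\xi$, by $\xi\mapsto\xi\otimes e_l$, and we take
\[
h=\theta\chi(\tau)\xi^we_i,\qquad b=fh+\partial_\tau+\chi(\tau)\xi^v\partial_\varsigma.
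\]
All coefficients are cut off outside a ball which contains the paths below. Then $\tau_t=t$, $\xi_t=\by_{0,t}$ and $\varsigma_T=\int_0^T\chi(t)\by^v_{0,t}\dd t$. By \eqref{eq:chen}, the sums defining $K$ telescope at $\xi=1$, where $K_t=\theta\chi(\tau)(a^w_{0,t})^i$. Hence
\[
I^z=\theta J,\qquad J=-\int_0^T\chi'(t)(a^w_{0,t})^i\dd t.
\]
The norm $\|h(X^z)\|_W$ does not depend on $\theta$, so the filter assigns mean $\tanh J$ to $\theta$. It assigns a point mass to $\varsigma_T$. Thus (ii) implies that the paths $t\mapsto\by^v_{0,t}$ and $t\mapsto a^w_{0,t}$ converge as distributions. They are equicontinuous, so they converge uniformly. The Chen relations then give (i).
\end{proof}

\subsection{Consistency}

\begin{theorem}\label{thm:consistency}
For every bounded measurable $F$, we have $\pi(F)=\Theta^F(\bZ)$ almost surely.
\end{theorem}

\begin{proof}
We work under $\Q$. Since $Y$ is independent of $\zeta$, we may add $\sigma(Y)$ to the initial $\sigma$-algebra without changing stochastic integrals against $B$ and $\tN$. In this filtration the fields $\varphi$ and $K$ built from $\bZ$ are known at time zero. We define $U$ and $I$ from them by \eqref{eq:U} and \eqref{eq:I}.

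We first show that $I=\cI^Y(h(X))$. Summation by parts along $\cP_j$ and \eqref{eq:chain} give
\begin{align*}
\sum_{[u,v)\in\cP_j}\delta K_{u,v}(U_u)&=K_T(U_T)-\sum_{[u,v)\in\cP_j}\big(K_v(U_v)-K_v(U_u)\big)\\
&=K_T(U_T)-\cD^{\tilde b}_T(K_{\lceil\cdot\rceil_j}\circ\psi,X),
\end{align*}
where $\lceil s\rceil_j$ is the next grid point after $s$. Since $K$ is continuous in $C^3_b$, this converges in probability to $I$. By \eqref{eq:K}, the left-hand side differs by $o(1)$ from
\[
\sum_{[u,v)\in\cP_j}\Xi_{u,v}(U_u)=\sum_{[u,v)\in\cP_j}h(X_u)\cdot\delta\hY_{u,v}+\cI^Y(r_j).
\]
Here we have used \eqref{eq:A}, and $r_j$ is the admissible process given on each cell $[u,v)$ by
\[
r_j(t)=\sum_{1\leq|w|\leq n}(\cV_wh)(X_u)\,\bY^w_{u,t}.
\]
The first sum on the right converges to $\cI^Y(h(X))$. The path $r_j$ is $O(\Delta_j^\alpha)$, and is $\alpha$-H\"older on each cell, with constants depending only on the H\"older norm of $\bY$. Lemma~\ref{lem:sobolev}, applied path by path, gives $\|r_j\|_W\to0$. By \eqref{eq:tail}, $\cI^Y(r_j)\to0$ in probability. Thus $I=\cI^Y(h(X))$.

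Next, the conditional law of $(X,I)$ given $Y$ is the law of $(X^z,I^z)$ at $z=\bZ$. This is clear when $\bZ$ is replaced by a $\sigma(Y)$-measurable element of $\cZ$ with countably many values. By Proposition~\ref{prop:lift}, $\bZ$ is a limit in probability of such elements. The estimate \eqref{eq:L2} holds conditionally on $Y$, so the statement passes to the limit.

By \eqref{eq:density}, we conclude that $\E_\Q[F(X)\frac{\d\P}{\d\Q}\,|\,Y]=\Gamma^F(\bZ)$. Bayes' rule completes the proof.
\end{proof}

On the support of the law of $\bZ$, the function $\Theta^F$ is the only continuous version of the filter. Theorem~\ref{thm:minimal} is therefore intrinsic there. Combining Proposition~\ref{prop:lift} with Theorems~\ref{thm:robust} and~\ref{thm:consistency}, we also obtain the following.

\begin{corollary}\label{cor:discrete}
Let $\bZ^{(j)}(Y)$ be computed from the samples of $Y$ along $\cP_j$, as in \eqref{eq:Aj}. For every bounded Lipschitz $F$, we have $\Theta^F(\bZ^{(j)}(Y))\to\pi(F)$ in $L^q(\P)$ for every $q<\infty$.
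\end{corollary}

\begin{remark}
If $W$ is a Brownian motion, then $\hY=Y$ and the dual area is the It\^o iterated integral, so we recover the representation of \cite{CDFO}. If $f=0$, then $G^w=0$ for $w\neq\emptyset$, and the filter depends only on $\hY$.
\end{remark}

\begin{remark}
Suppose that we also observe a point process which, given $(X,Y)$, is Poisson with intensity $\lambda(X_{t-},u)\,\nu_2(\d u)\dd t$. Assume that $\nu_2$ is finite, and that $\log\lambda$ is bounded and uniformly Lipschitz in $x$. For a fixed realisation, its likelihood $\ell(X)$ is Lipschitz, and bounded above and away from zero. The filter is then $\Theta^{F\ell}(\bZ)/\Theta^\ell(\bZ)$, which is again locally Lipschitz in $\bZ$.
\end{remark}

\section{Robust filtering with stationary noise}\label{sec:stationary}

We now ask when the new features can be replaced by the rough path lift.

\begin{definition}\label{def:stationary}
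Let $H\in(\frac14,1)$. We call $W$ a \emph{stationary noise of index $H$} if it is a continuous centred Gaussian process with independent components, each satisfying
\[
\E\Big[\Big(\int\eta\dd W^i\Big)^2\Big]=\frac1{2\pi}\int_\R S(\xi)|\hat\eta(\xi)|^2\dd\xi.
\]
The spectral density $S\geq0$ is assumed to be even and locally integrable. For $\xi$ larger than some $\xi_0$, it is assumed to be $C^2$, with $S(\xi)\gtrsim\xi^{1-2H}$ and $|S^{(k)}(\xi)|\lesssim\xi^{1-2H-k}$ for $k=0,1,2$. We call $W$ \emph{asymptotically white} if $S(\xi)=S_\infty+O(|\xi|^{-\delta})$ for some $S_\infty,\delta>0$.
\end{definition}

Fractional Brownian motion has $S(\xi)=c|\xi|^{1-2H}$, and is asymptotically white only for $H=\frac12$. The sum of a Brownian motion and an independent fractional one of index greater than $\frac12$ is asymptotically white. By Lemma~\ref{lem:stationary}, every stationary noise satisfies Assumption~\ref{ass:noise}.

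For the negative result we use a single model. Let $\kappa\in C^\infty_b(\R)$ satisfy $\kappa(x)=x$ on $[-1,1]$, let $\theta$ be uniform on $\{-1,1\}$, and let
\begin{equation}\label{eq:twopoint}
X_t=(\theta,W^1_t),\qquad h(x)=\kappa(x_1)\kappa(x_2)\,e_2.
\end{equation}

\begin{theorem}\label{thm:dichotomy}
Let $W$ be a stationary noise of index $H$.
\begin{itemize}
\item[(i)] Suppose that $W$ is asymptotically white, and let $\alpha<\frac12$ be sufficiently close to $\frac12$. For every model satisfying Assumption~\ref{ass:coeff} and every bounded Lipschitz $F$, the filter $\pi(F)$ has a version which is a locally Lipschitz function of $\bY$ in the $\alpha$-H\"older metric.
\item[(ii)] Suppose that $W$ is not asymptotically white, and that $d\geq2$. Let $\alpha\in(\frac14,H)$, and let $O$ be an open set of $\alpha$-H\"older rough paths with $\P(\bY\in O)>0$. In the model \eqref{eq:twopoint}, the posterior probability $\P(\theta=1\,|\,Y)$ has essential infimum $0$ and essential supremum $1$ on the event $\{\bY\in O\}$.
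\end{itemize}
\end{theorem}

In case (ii), every continuous function of $\bY$ has worst-case error at least $\frac12$ on every such $O$. In the uniform sense it does no better than ignoring the data. This applies in particular to any continuous function of finitely many signature terms of $Y$.

\begin{proof}[Proof of (i)]
Necessarily $H=\frac12$, and we may assume that $S_\infty=1$ and $\delta<\frac12$. Take $\alpha\in(\frac12-\frac\delta4,\frac12)$ and $\ha=\alpha$, so that $n=1$. We will express $\bZ$ as a locally Lipschitz function of $\bY$, working under $\Q$.

Let $R$ be the Fourier multiplier $S-1$, followed by restriction to $(0,T)$. For every real $r$, it maps the elements of $\sH^r(\R)$ supported in $[0,T]$ boundedly into $\sH^{r+\delta}(0,T)$. The covariance operator $C=1+R$ is self-adjoint and invertible on $L^2(0,T)$, by Lemma~\ref{lem:stationary}(i). Extension by zero is bounded on $\sH^r(0,T)$ for $|r|<\frac12$. Iterating the identity $C^{-1}=1-RC^{-1}$ therefore shows that $C^{-1}$ is bounded on $\sH^r(0,T)$ for $0\leq r<\frac12$. By duality, this holds for $|r|<\frac12$.

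If $y$ is $\alpha$-H\"older on $[0,T]$, then $\dot y\in\sH^{-\frac12-\frac\delta2}(\R)$. Hence the path $\rho(y)$ defined by
\[
\dot\rho=C^{-1}R\dot y,\qquad\rho_0=0,
\]
lies in $\sH^{\frac12+\frac\delta2}(0,T)$. By \eqref{eq:embedding} it has finite $q$-variation, where $\frac1q=\frac12+\frac\delta2>1-\alpha$. The map $y\mapsto\rho(y)$ is linear and bounded.

For deterministic $g$, comparing covariances gives
\[
\cI^Y(g)=\int C^{-1}g\cdot\d Y=\int g\cdot\d Y-\int RC^{-1}g\cdot\d Y.
\]
Take $g=\1_{[0,t]}e_i$. Then $RC^{-1}g\in\sH^{\frac12+\frac\delta2}(0,T)$, so the last Wiener integral is the pathwise pairing with $\dot Y$. By self-adjointness it equals $\rho^i_t(Y)$. Thus $\hY=Y-\rho(Y)$.

The increments of $Y^i$ along $\cP_j$ have variance $\Delta_j+O(\Delta_j^{1+\delta})$, and their covariance matrix has norm $O(\Delta_j)$. It follows that $Y$ has dyadic quadratic variation $t\,\mathrm{Id}$, in $L^2$. Left-point sums differ from the iterated integrals of the interpolation by half the sum of squared increments. Hence the Riemann sums defining \eqref{eq:A} give
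\[
(\A^l_{s,t})^i=\bY^{li}_{s,t}-\tfrac12(t-s)\1_{\{l=i\}}-\int_s^t\delta Y^l_{s,r}\dd\rho^i_r(Y),
\]
where the last term is a Young integral. By Young's inequality, these formulae define a locally Lipschitz map from $\alpha$-H\"older rough paths to $\cZ$. We conclude by Theorems~\ref{thm:robust} and~\ref{thm:consistency}.
\end{proof}

\begin{proof}[Proof of (ii)]
In the model \eqref{eq:twopoint} we have $Y^1=W^1$. By Proposition~\ref{prop:bayes},
\[
\P(\theta=1\,|\,Y)=\frac{e^L}{e^L+e^{-L}},\qquad L=\lim_{j\to\infty}\sum_{[u,v)\in\cP_j}\kappa(Y^1_u)\,\delta\hY^2_{u,v}.
\]
Suppose that $L$ is essentially bounded above, or essentially bounded below, on $\{\bY\in O\}$. We will show that $W$ is asymptotically white. We work under $\Q$, and freely use that Cameron--Martin shifts preserve null sets.

For $\eta\in C^\infty_c(0,T)$, let $k_\eta(t)=\E[W^1_t\int\eta\dd W^1]$. This is a smooth Cameron--Martin path, with $\dot k_\eta=S(\D)\eta$, where $S(\D)$ is the Fourier multiplier $S$. Shifting $Y^2$ by $k_\eta$ shifts $\hY^2$ by $\int\eta$.

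\emph{Step 1: reduction to a ball.} By Lemma~\ref{lem:stationary}(ii), $O$ contains the lift of a path $p$ whose components are of the form $k_\eta$. Hence $O\supset T_pO'$ for some ball $O'$ centred at the trivial rough path. Let
\[
L'(Y)=\lim_{j\to\infty}\sum_{[u,v)\in\cP_j}\kappa(p^1_u+Y^1_u)\,\delta\hY^2_{u,v}.
\]
The difference $L(p+Y)-L'(Y)$ is bounded, so $L'$ is bounded on one side on $\{\bY\in O'\}$. The reflection $Y^2\mapsto-Y^2$ preserves this event and the law of $Y$, and changes the sign of $L'$. Thus $|L'|\leq K$ almost surely on $\{\bY\in O'\}$, for some constant $K$.

\emph{Step 2: a deterministic inequality.} We suppress the coordinates beyond the second, which are not perturbed. Let $k$ be smooth with $k_0=0$, and suppose that the lifts of $(k,0)$ and $(k,k_\eta)$ both lie in $O'$. The set of $\by\in O'$ with $T_{(0,k_\eta)}\by\in O'$ is an open neighbourhood of the lift of $(k,0)$. Almost surely, whenever $\bY$ lies in this set,
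\[
\Big|\int_0^T\kappa(p^1+Y^1)\,\eta\dd t\Big|=\big|L'(Y+(0,k_\eta))-L'(Y)\big|\leq2K.
\]
The lift of $(k,0)$ belongs to the support of $\bY$, by Lemma~\ref{lem:stationary}(ii). Therefore
\begin{equation}\label{eq:test}
\Big|\int_0^T\kappa(p^1+k)\,\eta\dd t\Big|\leq2K.
\end{equation}

\emph{Step 3: loops which the lift does not see.} For $m\in\{3,5\}$, consider the $2\pi$-periodic loop
\[
\ell(t)=(\cos t+\cos mt,\ m\sin t-\sin mt).
\]
Its signature over a period is trivial up to level three. Indeed, the loop is closed and $\int\ell^1\dd\ell^2=m\pi-m\pi=0$, so the first two levels vanish. The third level is then central in the step-three group, so it does not depend on the starting point. Since $\ell(t+\pi)=-\ell(t)$, it equals its own negative.

Choose a nonzero $\chi\in C^\infty_c(0,T)$ with $|p^1|\leq\frac12$ on its support. For a large frequency $\lambda$ and a small $\epsilon>0$, put $A=\epsilon\lambda^{-\alpha}$ and
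\[
k(t)=A\chi(t)\ell^1(\lambda t),\qquad\eta(t)=A\lambda m\,\chi(t)\Big(\frac{\cos\lambda t}{S(\lambda)}-\frac{\cos m\lambda t}{S(m\lambda)}\Big).
\]
By Lemma~\ref{lem:stationary}(iii), on each period $[t_l,t_l+2\pi/\lambda]$, where $t_l=2\pi l/\lambda$, we have
\[
(\dot k,\dot k_\eta)(t)=A\lambda\,\chi(t_l)\,\dot\ell(\lambda t)+O(A).
\]
Thus $(k,k_\eta)$ is a concatenation of scaled copies of $\ell$, plus a path of Lipschitz norm $O(A)$.

Complete loops do not contribute to levels $r\leq3$. The $r$-th level of the concatenation over $[s,t]$ is therefore
\[
O\big((A\min\{1,\lambda|t-s|\})^r\big)=O\big((\epsilon|t-s|^\alpha)^r\big).
\]
Since $\alpha>\frac14$, no other levels are present. By continuity of translation, we may fix $\epsilon$ so that the lift of $(k,k_\eta)$ lies in $O'$ for all large $\lambda$. The same then holds for its projection $(k,0)$.

For large $\lambda$ we have $\kappa(p^1+k)=p^1+k$ on the support of $\eta$. Smooth compactly supported functions have rapidly decaying Fourier transforms, so
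\[
\int_0^T(p^1+k)\,\eta\dd t=\frac m2A^2\lambda\Big(\frac1{S(\lambda)}-\frac1{S(m\lambda)}\Big)\int_0^T\chi^2\dd t+o(1).
\]
By \eqref{eq:test}, for all large $\lambda$,
\begin{equation}\label{eq:Sdiff}
\Big|\frac1{S(\lambda)}-\frac1{S(m\lambda)}\Big|\lesssim\lambda^{2\alpha-1},\qquad m=3,5.
\end{equation}

\emph{Step 4: conclusion.} Recall that $1/S(\lambda)\gtrsim\lambda^{2H-1}$, and that $H>\alpha$. If $\alpha\geq\frac12$, then iterating \eqref{eq:Sdiff} gives $1/S(\lambda)\lesssim\lambda^{2\alpha-1}\log\lambda$, which is impossible. Hence $\alpha<\frac12$.

By \eqref{eq:Sdiff}, $1/S(3^l\lambda)$ now converges as $l\to\infty$, locally uniformly, to a continuous function $\Lambda$ on $(0,\infty)$. It satisfies
\[
|1/S(\lambda)-\Lambda(\lambda)|\lesssim\lambda^{2\alpha-1}\ \text{ for large }\lambda,\qquad\Lambda(3\lambda)=\Lambda(5\lambda)=\Lambda(\lambda).
\]
Since $\log5/\log3$ is irrational, $\Lambda$ is constant. The constant is not zero, again because $H>\alpha$. Thus $S(\lambda)=1/\Lambda+O(\lambda^{2\alpha-1})$, and $W$ is asymptotically white.
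\end{proof}

\begin{remark}
The results of Section~\ref{sec:filter} and part (i) above also hold for $d=1$. We do not determine here whether, for scalar coloured noise, the dual area is a continuous function of $Y$.
\end{remark}

\appendix

\section{Further technical results}

We use the following embedding from \cite{FVembedding}. For $\frac12<r<1$, the $\frac1r$-variation of a path $k$ over $[s,t]$ satisfies
\begin{equation}\label{eq:embedding}
\|k\|_{\frac1r\text{-var},[s,t]}\lesssim|t-s|^{r-\frac12}\|k\|_{\sH^r(0,T)}.
\end{equation}

\begin{lemma}\label{lem:stationary}
Let $W$ be a stationary noise of index $H$, and let $\alpha\in(\frac14,H)$.
\begin{itemize}
\item[(i)] For $\eta$ supported in $[0,T]$, the variance of $\int\eta\dd W^i$ is comparable to $|\eta|^2_{\frac12-H}$. Moreover, Assumption~\ref{ass:noise}(i) holds.
\item[(ii)] The $\alpha$-H\"older support of $\bW$ contains the lift of every smooth path starting at $0$. The lifts of the paths with components of the form $k_\eta$, $\eta\in C^\infty_c(0,T)$, are dense in it.
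\item[(iii)] For $\chi\in C^\infty_c(\R)$, we have $S(\D)(\chi e^{i\lambda\cdot})=S(\lambda)(\chi e^{i\lambda\cdot}+O(\lambda^{-1}))$ uniformly, as $\lambda\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{(i):} Let $Q(\eta)=\int_{|\xi|>\xi_0}|\xi|^{1-2H}|\hat\eta|^2\dd\xi$. We claim that $\sup_{|\xi|\leq\xi_0}|\hat\eta|^2\lesssim Q(\eta)$. Otherwise there would be a sequence along which the supremum equals one and $Q\to0$. It would be bounded in $\sH^{\frac12-H}(\R)$ and supported in $[0,T]$. Along a subsequence, the Fourier transforms would then converge locally uniformly to a nonzero entire function vanishing for real $|\xi|>\xi_0$, which is impossible. By the claim, both quantities in (i) are comparable to $Q(\eta)$.

In particular, $\E|\delta W_{s,t}|^2\lesssim|t-s|^{2H}$. Decompose $S$ into dyadic frequency bands, and integrate by parts twice in each band. The band at frequency $2^l$ contributes $O(2^{l(2-2H)}\min\{1,(2^l|t-s|)^{-2}\})$ to the covariance of $\dot W^i$, and the low frequencies contribute $O(1)$. Off the diagonal, this covariance is therefore $O(|t-s|^{2H-2})$. These two bounds give the Coutin--Qian conditions. For independent components and $H>\frac14$, they imply the convergence in Assumption~\ref{ass:noise}(i); see \cite{CQ} and \cite[Ch.~15]{FV}. For $H>\frac12$, Kolmogorov's criterion and interpolation already suffice.

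\emph{(ii):} By (i) and duality, the Cameron--Martin space consists of the paths in $\sH^{H+\frac12}(0,T)$ which start at $0$, and the paths $k_\eta$ are dense in it. For $H>\frac12$, the claim follows because a Gaussian measure on a H\"older space is supported on the closure of its Cameron--Martin space.

For $H\leq\frac12$, we use the support theorem of \cite[Section~15.8]{FV}. It states that the support is the closure of the lifts of Cameron--Martin paths, provided that this space embeds in the paths of finite $q$-variation for some $q$ with $\alpha+\frac1q>1$. Since $\alpha,H>\frac14$, this follows from \eqref{eq:embedding}. The same embedding and Young's inequality show that the lift is continuous on the Cameron--Martin space.

\emph{(iii):} The difference between $S(\D)(\chi e^{i\lambda\cdot})$ and $S(\lambda)\chi e^{i\lambda\cdot}$ is bounded by a multiple of
\[
\int_\R|S(\lambda+\xi)-S(\lambda)|\,|\hat\chi(\xi)|\dd\xi.
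\]
For $|\xi|\leq\lambda/2$, the first factor is $O(S(\lambda)|\xi|/\lambda)$. The remaining part of the integral decays faster than any power of $\lambda$, since $\hat\chi$ is a Schwartz function and $S$ is locally integrable with polynomial growth.
\end{proof}

\end{document}
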